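\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\sfT}{{\sf T}}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\egd}{egd}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp asymptotics for the rank-$r$ Grothendieck constant\\ of lattices and minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank-$r$ Grothendieck constant $\ka(r,G)$ is the largest factor lost by imposing rank at most $r$ in a semidefinite program over the elliptope whose objective is supported on the graph $G$. We determine the rate at which it tends to $1$ for all lattices and for all graph classes closed under topological minors. For $\Z^d$, the quantity $\ka-1$ has order $r^{-2}$ if $d=2$, $r^{-4/3}$ if $d=3$, $1/(r\log r)$ if $d=4$, and $1/r$ if $d\ge5$. For a class closed under topological minors, it is eventually zero, of order $r^{-2}$, of order $r^{-1}$, or infinite. The four cases are separated by bounded treewidth, an excluded minor and an excluded topological minor. We also show that a partial correlation matrix on a graph with a fixed excluded minor, which has a completion with least eigenvalue at least $\delta$, has an exact completion of rank $O(\delta^{-1/2})$. This is optimal already for planar graphs.

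\medskip\noindent
{\em Keywords:} Grothendieck constant, semidefinite programming, matrix completion, Gram dimension, graph minor, $r$-vector model, effective resistance.
\end{abstract}

\section{Introduction}

\subsection{Semidefinite programs with a rank constraint}

Given a graph $G=(V,E)$, weights $w\in\R^E$ and an integer $r\ge1$, consider the program
\begin{equation}\label{eq:sdpr}
\sdp_r(G,w)=\max\Big\{\sum_{ij\in E}w_{ij}\,q_i^\sfT q_j\ :\ q_i\in\R^r,\ |q_i|=1\ \ (i\in V)\Big\}.
\end{equation}
For $r=1$ this is the max-cut problem in $\pm1$ variables. In general it asks for a ground state of the $r$-vector model of Stanley \cite{St} with interaction graph $G$. If the dimension is left free we get a semidefinite program, whose value is denoted by $\sdp(G,w)$. The {\em rank-$r$ Grothendieck constant} of $G$ is
\[
\ka(r,G)=\sup_{w\ne0}\frac{\sdp(G,w)}{\sdp_r(G,w)},
\]
with the value $1$ if $G$ has no edges. It was introduced by Alon, Makarychev, Makarychev and Naor \cite{AMMN} for $r=1$, by Bri\"et, Buhrman and Toner \cite{BBT} for bipartite graphs, and by Bri\"et, de Oliveira Filho and Vallentin \cite{BOV} in general. Spin glasses on $\Z^3$ are one of the motivations of \cite{BOV}.

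How does the structure of $G$ affect $\ka(r,G)$? Two kinds of answers are known.

The first concerns equality. E.-Nagy, Laurent and Varvitsiotis \cite{ELV} study the {\em extreme Gram dimension} $\egd(G)$, the least $r$ with $\ka(r,G)=1$. They prove that it is minor monotone, bound it by a treewidth-like parameter, and find the forbidden minors for $\egd(G)\le2$. They also show that it is unbounded on planar graphs. So no fixed rank gives equality even for the square lattice.

The second kind is an estimate in terms of the chromatic number or the theta number \cite{AMMN,BOV}. For graphs of bounded chromatic number, the bound $\ka(r,G)\le1+O(1/r)$ follows from work of Mei, Misiakiewicz, Montanari and Oliveira \cite{MMMO}; see \cite{LMZ} for a recent extension to programs with off-diagonal constraints. The order $1/r$ is attained by complete bipartite graphs \cite{BBT}. Such estimates cannot distinguish a lattice from a complete bipartite graph. Finer information is available for $r=1$, where Laurent and Varvitsiotis \cite{LV11} computed the constant of the graphs with no $K_5$-minor.

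\subsection{The Grothendieck constant of a graph class}

For a class $\CC$ of finite graphs put $\ka(r,\CC)=\sup_{G\in\CC}\ka(r,G)$. We write $\ka(r,\Z^d)$ when $\CC$ consists of the finite subgraphs of the nearest-neighbor lattice $\Z^d$. Since paths are forests, $\ka(r,\Z)=1$. Our first main result settles the order of $\ka-1$ in every other dimension.

\begin{theorem}\label{thm:lattice}
For fixed $d\ge2$, as $r\to\infty$,
\[
\ka(r,\Z^d)-1=
\begin{cases}
\Theta(r^{-2}) & \text{if } d=2,\\
\Theta(r^{-4/3}) & \text{if } d=3,\\
\Theta\big(1/(r\log r)\big) & \text{if } d=4,\\
\Theta(r^{-1}) & \text{if } d\ge5.
\end{cases}
\]
\end{theorem}

Thus, for worst-case couplings, the convergence of the $r$-vector model to its semidefinite limit has upper critical dimension four. Above it the rate is that of complete bipartite graphs, below it the exponent is $4/d$, and at $d=4$ there is a logarithmic correction.

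Our second main result shows that the rate also detects excluded minors.

\begin{theorem}\label{thm:class}
Let $\CC$ be a class of graphs closed under taking topological minors.
\begin{itemize}
\item[(i)] If $\CC$ has bounded treewidth, then $\ka(r,\CC)=1$ for all large $r$.
\item[(ii)] If $\CC$ has unbounded treewidth and some graph is a minor of no member of $\CC$, then $\ka(r,\CC)=1+\Theta(r^{-2})$.
\item[(iii)] If every graph is a minor of a member of $\CC$, but $\CC$ is not the class of all graphs, then $\ka(r,\CC)=1+\Theta(r^{-1})$.
\item[(iv)] If $\CC$ is the class of all graphs, then $\ka(r,\CC)=\infty$ for every $r$.
\end{itemize}
\end{theorem}

Planar graphs fall under (ii), and graphs of maximum degree three under (iii). Items (i) and (iv) and the upper bound in (iii) follow from earlier work, as does the upper bound for $d\ge5$ in Theorem~\ref{thm:lattice}.

\subsection{Relation with the Gram dimension}

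Let $\EE(G)\subseteq\R^E$ be the {\em elliptope} of $G$, consisting of the vectors $x=(p_i^\sfT p_j)_{ij\in E}$ where the $p_i$ are unit vectors. The $p_i$ form a {\em Gram representation} of $x$, their Gram matrix is a {\em completion} of $x$, and $\gd(G,x)$ denotes the least rank of a completion. The {\em Gram dimension} of Laurent and Varvitsiotis \cite{LV} is $\gd(G)=\max_{x\in\EE(G)}\gd(G,x)$. We will use a variant that stays away from the boundary of the elliptope.

\begin{definition}
For $0<\delta<1$ let $\gd_\delta(G)=\max\{\gd(G,x): x\in(1-\delta)\EE(G)\}$.
\end{definition}

Note that $x\in(1-\delta)\EE(G)$ if and only if $x$ has a completion $X\succeq\delta I$. As before, we extend the parameter to classes by taking the supremum.

\begin{theorem}\label{thm:exact}
If $\CC$ is a proper minor-closed class of unbounded treewidth, then $\gd_\delta(\CC)=\Theta(\delta^{-1/2})$ as $\delta\to0$. Every planar graph satisfies $\gd_\delta(G)\le24\,\delta^{-1/2}+6$. Moreover, $\gd_\delta(\Z^3)=\Theta(\delta^{-3/4})$.
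\end{theorem}

In particular, the large ranks found on planar graphs in \cite{ELV} can only be forced by partial matrices close to the boundary of $\EE(G)$.

\subsection{Contributions and outline of the paper}

Section~\ref{sec:prel} collects the results that we quote and restates the problem in terms of stress matrices.

Section~\ref{sec:upper} proves the upper bounds for minor-closed classes and for $d\le3$. We cut the graph into pieces of small Gram dimension, as in Baker's layering technique \cite{Ba}. The pieces are glued by a quadratic partition of unity, as in the IMS localization formula for Schr\"odinger operators \cite{CFKS}.

Section~\ref{sec:four} proves the upper bound for $d=4$. The errors of a random projection can be repaired at any one of about $\log r$ length scales, each at cost $O(1/r)$. We show that the repairs at different scales are almost orthogonal, so that their average gains a factor $\log r$.

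Section~\ref{sec:lower} contains all the lower bounds. We replace each node of a complete bipartite graph by a connected ``cloud'', a device familiar from \cite{PY} and used for dimension reduction in \cite{JT}. The resulting gap is bounded below in terms of the effective resistance of the clouds. In odd dimensions the clouds have to be fractal. To fit the construction into a lattice we use exact quadratic analogues of the subdivision, fork and cross gadgets of Oliveira and Terhal \cite{OT}.

In Section~\ref{sec:final} we deduce the three theorems and list some open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Preliminaries about graphs}

A graph is {\em subcubic} if its maximum degree is at most three. A graph $F$ is a {\em topological minor} of $G$ if $G$ contains a subdivision of $F$. For subcubic $F$ this is the same as being a minor. We write $\tw(G)$ for the treewidth.

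A {\em layering} of $G$ is a map $\lambda:V\to\Z$ with $|\lambda(i)-\lambda(j)|\le1$ for $ij\in E$. Its fibers are the {\em layers}. The graph has {\em layered treewidth} at most $\ell$ if it has a layering and a tree decomposition in which every bag meets every layer in at most $\ell$ nodes. Any $s$ layers then induce a graph of treewidth less than $s\ell$. In particular, each layer is $\ell$-colorable.

\begin{theorem}\label{thm:graphs}
\begin{itemize}
\item[(i)] {\rm\cite{RS5}} In a class of unbounded treewidth, every planar graph is a minor of some member.
\item[(ii)] {\rm\cite{Ma}} The graphs excluding a fixed topological minor have bounded average degree, and hence bounded chromatic number.
\item[(iii)] {\rm\cite{DMW}} Planar graphs have layered treewidth at most $3$.
\item[(iv)] {\rm\cite{RS16,DMW}} For every graph $F$ there is an $\ell$ with the following property. Every graph with no $F$-minor is a subgraph of an iterated clique sum of graphs, each of which has layered treewidth at most $\ell$ after deleting at most $\ell$ nodes.
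\end{itemize}
\end{theorem}

\subsection{Preliminaries about matrices}

We will use three facts about the Gram dimension. If $G$ is a clique sum of $G_1$ and $G_2$, then Gram representations in $\R^r$ of the two restrictions of $x\in\EE(G)$ can be matched on the common clique by an orthogonal map, so $\gd(G,x)\le r$. Consequently $\gd(G)\le\tw(G)+1$, see \cite{LV}. Finally, the bound of Barvinok \cite{Bar} and Pataki \cite{Pa} gives
\begin{equation}\label{eq:BP}
\gd(G)\le\sqrt{2(|V|+|E|)}.
\end{equation}

The Frobenius norm is written $\|\cdot\|$, and $\|\cdot\|_*$ is the sum of the singular values. An $N\times N$ matrix $M$ satisfies $\|M\|_*\le\sqrt N\|M\|$ and $\|I-M\|_*\ge N-\operatorname{rank}M$. For vectors $u_\alpha,v_\beta$ in a Euclidean space,
\begin{equation}\label{eq:nuc}
\big\|(\langle u_\alpha,v_\beta\rangle)_{\alpha,\beta}\big\|_*\le\Big(\sum_\alpha|u_\alpha|^2\Big)^{1/2}\Big(\sum_\beta|v_\beta|^2\Big)^{1/2}.
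\end{equation}

Let $\Pi$ be a random matrix with $r$ rows and independent $N(0,1/r)$ entries, and put $Z=\Pi^\sfT\Pi-I$. For every fixed matrix $A$,
\begin{equation}\label{eq:var}
\Ex\langle Z,A\rangle^2\le\tfrac2r\|A\|^2 .
\end{equation}
This is seen by replacing $A$ with its symmetric part and diagonalizing it.

\subsection{Stress matrices}

An {\em instance} on $G$ consists of a matrix $\Omega\succeq0$, with $\Omega_{ij}=0$ for distinct nonadjacent $i,j$, and vectors $p=(p_i)_{i\in V}$ with $\sum_j\Omega_{ij}p_j=0$ for all $i$. For families of vectors $u,v$ indexed by $V$ put
\[
H(u,v)=\sum_{i,j}\Omega_{ij}\,u_i^\sfT v_j,\qquad H(u)=H(u,u).
\]
This form is positive semidefinite, and $H(u,Ap)=0$ for every linear map $A$. We call $H$ the {\em energy}, and define
\[
T=\sum_i\Omega_{ii}|p_i|^2,\qquad h_r=\min\{H(q): q_i\in\R^r,\ |q_i|=|p_i|\ \ (i\in V)\}.
\]

\begin{lemma}\label{lem:stress}
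If $G$ has an edge, then $1-1/\ka(r,G)=\sup h_r/T$, over all instances on $G$ with $T>0$. One may restrict to instances in which all $p_i$ are unit vectors.
\end{lemma}

\begin{proof}
Given an instance, put $w_{ij}=-2\Omega_{ij}|p_i||p_j|$. For unit vectors $u_i$ and $q_i=|p_i|u_i$ we have $H(q)=T-\sum_{ij\in E}w_{ij}u_i^\sfT u_j$. Hence $\sdp(G,w)=T$ and $\sdp_r(G,w)=T-h_r$.

Conversely, fix $w$ and optimal unit vectors $p_i$ for $\sdp(G,w)$. This program is strictly feasible. So duality gives $\Omega\succeq0$ with trace $\sdp(G,w)$, with $\Omega_{ij}=-w_{ij}/2$ on the edges, and with all other off-diagonal entries zero. Then $H(p)=0$. Therefore $(\Omega,p)$ is an instance, and it yields the weights $w$.
\end{proof}

We include a proof of the known bound in terms of the chromatic number, since Section~\ref{sec:four} refines it.

\begin{lemma}\label{lem:chi}
If $G$ is $\chi$-colorable, then $1-1/\ka(r,G)\le2\chi/r$.
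\end{lemma}

\begin{proof}
Splitting $u$ along the color classes and using the Cauchy--Schwarz inequality gives $H(u)\le\chi\sum_i\Omega_{ii}|u_i|^2$. Let the $p_i$ be unit vectors, put $q_i=\Pi p_i$, and let $\hat q_i=q_i/|q_i|$. Then
\begin{equation}\label{eq:normalize}
|\hat q_i-q_i|=\big||q_i|-1\big|\le\big||q_i|^2-1\big|.
\end{equation}
Since $H(\hat q)=H(\hat q-q)$, relation \eqref{eq:var} gives $\Ex H(\hat q)\le2\chi T/r$.
\end{proof}

\section{Upper bounds from well-conditioned completions}\label{sec:upper}

\subsection{Clique sums and node deletion}

The property $\ka(r,G)=1$ is not preserved by clique sums \cite{ELV}. This is why we work with $\gd_\delta$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $\gd_\delta(G)\le r$, then $\ka(r,G)\le1/(1-\delta)$.
\item[(ii)] The parameter $\gd_\delta$ is monotone under taking subgraphs. If $G$ is a clique sum of $G_1$ and $G_2$, then $\gd_\delta(G)=\max\{\gd_\delta(G_1),\gd_\delta(G_2)\}$.
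\item[(iii)] For every node $v$, $\gd_\delta(G)\le\gd_\delta(G\setminus v)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take an optimal $x\in\EE(G)$ and represent $(1-\delta)x$ in $\R^r$. Item (ii) follows from the definition and the gluing fact in Section~\ref{sec:prel}.

For (iii), let $X=\left(\begin{smallmatrix}1&b^\sfT\\ b&X'\end{smallmatrix}\right)\succeq\delta I$ be a completion of $x$, with $v$ as the first index. The matrix $Y=X'-bb^\sfT$ satisfies $y^\sfT Yy=\min_t\,(t,y)^\sfT X(t,y)\ge\delta|y|^2$. Its diagonal entries are at most $1$, so it remains $\succeq\delta I$ after rescaling to unit diagonal. Hence there are vectors $q_i$ in dimension $\gd_\delta(G\setminus v)$ with $q_i^\sfT q_j=Y_{ij}$ on the diagonal and on the edges of $G\setminus v$. The vectors $(1,0)$ and $(b_i,q_i)$ represent $x$.
\end{proof}

\subsection{Gluing Gram representations}

\begin{lemma}\label{lem:glue}
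Let $\lambda:V\to\Z^d$ map adjacent nodes to equal or adjacent sites. Let $L\ge2$ be an integer, and suppose that the preimage of every cube with $2L-1$ sites per side induces a graph of Gram dimension at most $g$. For $x\in\EE(G)$ define
\[
x'_{ij}=\begin{cases}x_{ij}&\text{if }\lambda(i)=\lambda(j),\\ \cos(\pi/2L)\,x_{ij}&\text{otherwise.}\end{cases}
\]
Then $x'$ has a Gram representation in dimension $2^dg$.
\end{lemma}

\begin{proof}
For $k,z\in\Z$ let $\phi_k(z)=\cos(\pi(z-kL)/2L)$ if $|z-kL|<L$, and $\phi_k(z)=0$ otherwise. On the interval $[kL,(k+1)L]$ only $\phi_k$ and $\phi_{k+1}$ can be nonzero, and they are the cosine and sine of the same angle. Hence
\[
\sum_k\phi_k(z)^2=1,\qquad\sum_k\phi_k(z)\phi_k(z+1)=\cos(\pi/2L).
\]
For $k\in\Z^d$ put $\Phi_k(i)=\prod_{a=1}^d\phi_{k_a}(\lambda(i)_a)$. Let $q^k$ be a Gram representation in $\R^g$ of the restriction of $x$ to the support of $\Phi_k$. Define
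\[
q_i=\sum_{k}\Phi_k(i)\,e_{k\bmod2}\otimes q_i^k\ \in\ \R^{2^d}\otimes\R^g .
\]
If $k\ne k'$ are congruent modulo $2$, then the supports of $\Phi_k$ and $\Phi_{k'}$ are disjoint and no edge joins them. So $|q_i|=1$, and $q_i^\sfT q_j=x_{ij}\sum_k\Phi_k(i)\Phi_k(j)=x'_{ij}$ for $ij\in E$.
\end{proof}

\begin{corollary}\label{cor:latticeupper}
For fixed $d$ we have $\gd_\delta(\Z^d)=O(\delta^{-d/4})$ and $\ka(r,\Z^d)\le1+O(r^{-4/d})$.
\end{corollary}

\begin{proof}
Let $\lambda$ be the identity and choose $L=O(\delta^{-1/2})$ with $\cos(\pi/2L)\ge1-\delta$. By \eqref{eq:BP} we may take $g=O(L^{d/2})$. Since $(1-\delta)\EE(G)\subseteq\cos(\pi/2L)\EE(G)$, this proves the first claim. The second follows by Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{Graphs with an excluded minor}

For a layering, Lemma~\ref{lem:glue} shrinks only the entries between layers. We compensate for this in advance by a Schur product.

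\begin{proposition}\label{prop:ltw}
If $G$ has layered treewidth at most $\ell$, then $\gd_\delta(G)\le\sqrt2\,\pi\,\ell^{3/2}\delta^{-1/2}+2\ell$.
\end{proposition}

\begin{proof}
Put $L=\lceil\pi\sqrt{\ell/(8\delta)}\,\rceil$ and $\gamma=\cos(\pi/2L)$. Then $\gamma\ge1-\delta/\ell$, and so $\beta=(1-\delta)(1-\gamma)/\gamma$ lies in $[0,\delta/\ell]$. Color each layer properly with $\ell$ colors, and set
\[
M_{ij}=\begin{cases}1&\text{if $i,j$ have the same layer and the same color,}\\ 1-\delta&\text{if $i,j$ have the same layer and different colors,}\\ 1-\delta+\beta&\text{if $i,j$ lie in different layers.}\end{cases}
\]
Subtracting the constant $1-\delta+\beta$ from all entries leaves one block for each layer. The quadratic form of such a block is $\delta\sum_cs_c^2-\beta(\sum_cs_c)^2$, where $s_c$ is the sum of the variables of color $c$. This is nonnegative, as $\beta\ell\le\delta$. Thus $M\succeq0$.

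For $x\in\EE(G)$ the vector $(M_{ij}x_{ij})_{ij\in E}$ therefore lies in $\EE(G)$. Apply Lemma~\ref{lem:glue} to it, with $d=1$ and $g=(2L-1)\ell$. Since $\gamma(1-\delta+\beta)=1-\delta$, we obtain a Gram representation of $(1-\delta)x$ in dimension $2(2L-1)\ell$.
\end{proof}

Combining this with Theorem~\ref{thm:graphs}(iii),(iv) and Lemma~\ref{lem:basic} gives the following.

\begin{corollary}\label{cor:minorupper}
The graphs with a fixed excluded minor satisfy $\gd_\delta(G)=O(\delta^{-1/2})$ and $\ka(r,G)\le1+O(r^{-2})$. Planar graphs satisfy $\gd_\delta(G)\le24\,\delta^{-1/2}+6$.
\end{corollary}

\section{The upper bound in dimension four}\label{sec:four}

For $d=4$, Lemma~\ref{lem:chi} and Corollary~\ref{cor:latticeupper} both give the rate $1/r$. Our goal in this section is to improve on it.

\begin{theorem}\label{thm:four}
We have $\ka(r,\Z^4)\le1+O\big(1/(r\log r)\big)$.
\end{theorem}

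Throughout the section $G$ is a finite subgraph of $\Z^4$, and $(\Omega,p)$ is an instance on $G$ with unit vectors $p_i$. The letter $C$ stands for absolute constants. Put $\mu_i=\Omega_{ii}$ and $\mu(B)=\sum_{i\in B}\mu_i$, so that $T=\mu(V)$. The degrees are at most $8$ and $|\Omega_{ij}|\le\sqrt{\mu_i\mu_j}$, whence
\begin{equation}\label{eq:abs}
\sum_{i,j}|\Omega_{ij}|\,s_is_j\le9\sum_i\mu_is_i^2\qquad(s\in\R^V).
\end{equation}

For $f:V\to\R$ and a linear map $A$, write $fAp$ for the family $(f(i)Ap_i)_i$. The equations $\sum_j\Omega_{ij}p_j=0$ give
\[
H(fAp)=-\tfrac12\sum_{i,j}\Omega_{ij}\,(f(i)-f(j))^2\,(Ap_i)^\sfT Ap_j .
\]
Suppose that $f$ changes by at most $\eta$ along each edge, and only along edges with both ends in $B$. Then \eqref{eq:abs} yields
\begin{equation}\label{eq:ims}
H(fAp)\le5\eta^2\sum_{i\in B}\mu_i|Ap_i|^2 .
\end{equation}

Recall that $Z=\Pi^\sfT\Pi-I$, so that $|\Pi p_i|^2=1+p_i^\sfT Zp_i$. We will construct corrections $c_i$ of small energy with $2p_i^\sfT c_i=p_i^\sfT Zp_i$. The vectors $\Pi(p_i-c_i)$ then have unit length up to second order in $Z$.

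\subsection{Correcting the lengths in one box}

Let $B\subseteq V$ be nonempty and let $U_B$ be the span of the $p_i$ with $i\in B$. Let $P_B$ be the orthogonal projection, in the space of symmetric matrices, onto the span of the matrices $p_ip_i^\sfT$ with $i\in B$. Choose an orthonormal basis $e_1,e_2,\dots$ of $U_B$ consisting of eigenvectors of $\sum_{i\in B}\mu_ip_ip_i^\sfT$, with eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$. Their sum is $\mu(B)$, so $b\sigma_b\le\mu(B)$ for all $b$.

Write $P_BZ=\sum_{a,b}Y_{ab}e_ae_b^\sfT$ and define its triangular part
\[
S_B=\sum_{a<b}Y_{ab}\,e_ae_b^\sfT+\tfrac12\sum_aY_{aa}\,e_ae_a^\sfT .
\]
The map $Z\mapsto S_B$ is linear and $\|S_B\|\le\|P_BZ\|$. Since $S_B+S_B^\sfT=P_BZ$, we have
\begin{equation}\label{eq:fix}
2p_i^\sfT S_Bp_i=p_i^\sfT Zp_i\qquad(i\in B).
\end{equation}
Moreover, \eqref{eq:var} shows that, for fixed unit vectors $u,v$,
\begin{equation}\label{eq:Svar}
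\Ex(u^\sfT S_Bv)^2\le2/r,\qquad\Ex\|S_B\|^2\le2|B|/r .
\end{equation}
The triangular form is needed for the next estimate, which does not depend on the size of $B'$.

\begin{lemma}\label{lem:key}
For any nonempty $B,B'\subseteq V$, the matrix $K=\Ex[S_{B'}^\sfT S_B]$ satisfies
\[
\sum_{i\in B}\mu_i|Kp_i|^2\le4|B|\,\mu(B)/r^2 .
\]
\end{lemma}

\begin{proof}
Use the basis associated with $B$. The vector $S_Be_b$ lies in the span of $e_1,\dots,e_b$. So for every unit vector $v$, by \eqref{eq:Svar},
\[
v^\sfT Ke_b=\Ex\sum_{a\le b}(e_a^\sfT S_{B'}v)(e_a^\sfT S_Be_b)\le(2b/r)^{1/2}\big(\Ex|S_Be_b|^2\big)^{1/2}.
\]
Therefore
\[
\sum_{i\in B}\mu_i|Kp_i|^2=\sum_b\sigma_b|Ke_b|^2\le\frac2r\sum_bb\sigma_b\,\Ex|S_Be_b|^2\le\frac{2\mu(B)}r\,\Ex\|S_B\|^2,
\]
and \eqref{eq:Svar} completes the proof.
\end{proof}

\subsection{Averaging over the scales}

Fix an integer $J\ge1$. A {\em box} is specified by a scale $\ell\in\{2,4,\dots,2^J\}$ and a center $z\in\ell\Z^4$. It has the node set $B=\{i\in V:|i-z|_\infty\le2\ell\}$ and the tent function
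\[
f_B(i)=\prod_{a=1}^4\max\{0,\,1-|i_a-z_a|/\ell\}\qquad(i\in\Z^4).
\]
Empty boxes are ignored. We have $|B|\le C\ell^4$, and $f_B$ changes by at most $1/\ell$ along an edge. At each scale the tent functions sum to $1$ on $V$, and every node lies in at most $5^4$ boxes. Define
\[
c=\frac1J\sum_Bf_BS_Bp,
\]
the sum running over the boxes of all $J$ scales. By \eqref{eq:fix},
\begin{equation}\label{eq:fixall}
2p_i^\sfT c_i=p_i^\sfT Zp_i\qquad(i\in V).
\end{equation}

\begin{lemma}\label{lem:scales}
We have $\Ex H(c)\le CT/(Jr)$.
\end{lemma}

\begin{proof}
Let $B,B'$ be boxes of scales $\ell\le\ell'$. Let $z$ be the center of $B$, and let $K$ be as in Lemma~\ref{lem:key}. Then
\[
\Ex H(f_BS_Bp,\,f_{B'}S_{B'}p)=H(f_BKp,\,f_{B'}p).
\]
Put $\psi(i)=\min\{1,\max\{0,\,2-|i-z|_\infty/\ell\}\}$ and $g=\psi\cdot(f_{B'}-f_{B'}(z))$. The function $\psi$ equals $1$ on the support of $f_B$ and on its neighbors, and $H(\cdot,p)=0$. Hence
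\[
H(f_BKp,\,f_{B'}p)=H(f_BKp,\,gp).
\]
On $B$ we have $|f_{B'}-f_{B'}(z)|\le8\ell/\ell'$. So $g$ changes by at most $9/\ell'$ along an edge, and only along edges inside $B$. Now \eqref{eq:ims} and Lemma~\ref{lem:key} give
\[
H(gp)\le\frac{C\mu(B)}{\ell'^2},\qquad H(f_BKp)\le\frac{C}{\ell^2}\cdot\frac{\ell^4\mu(B)}{r^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\big|\Ex H(f_BS_Bp,\,f_{B'}S_{B'}p)\big|\le\frac Cr\cdot\frac{\ell}{\ell'}\,\mu(B).
\]
The left side vanishes unless the support of $f_{B'}$ meets $B$. For given $B$ and $\ell'$, this happens for at most $C$ boxes $B'$. Summing over all pairs of boxes we get
\[
\Ex H(c)\le\frac{CT}{J^2r}\sum_{1\le t\le t'\le J}2^{t-t'}\le\frac{2CT}{Jr}.\qedhere
\]
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $r$ be large and take $J=\lfloor\frac1{48}\log_2r\rfloor$. Let $U_i$ be the span of the $p_j$ with $|j-i|_\infty\le3\cdot2^J$. Its dimension is at most $C\,16^J\le Cr^{1/12}$. Let $\epsilon_i$ be the Frobenius norm of the compression of $Z$ to $U_i$. In any orthonormal basis, each entry of $Z$ is an average of $r$ independent centered products of Gaussians, and has sixth moment $O(r^{-3})$. By Minkowski's inequality,
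\begin{equation}\label{eq:moment}
(\Ex\epsilon_i^6)^{1/6}\le Cr^{-1/2}\dim U_i\le Cr^{-5/12}.
\end{equation}

If $f_B$ is nonzero at $i$ or at a neighbor of $i$, then $U_B\subseteq U_i$, and so $\|S_B\|\le\|P_BZ\|\le\epsilon_i$. Thus $|c_i|\le\epsilon_i$. Also, if $j=i$ or $ij\in E$, then $c_i,c_j\in U_i\cap U_j$, whence $|c_i^\sfT Zc_j|\le(\epsilon_i\epsilon_j)^{3/2}$.

Put $q_i=\Pi(p_i-c_i)\in\R^r$. By \eqref{eq:abs},
\[
H(q)=H(\Pi c)=H(c)+\sum_{i,j}\Omega_{ij}\,c_i^\sfT Zc_j\le H(c)+9\sum_i\mu_i\epsilon_i^3 .
\]
By \eqref{eq:fixall},
\[
\big||q_i|^2-1\big|=\big||c_i|^2-2p_i^\sfT Zc_i+c_i^\sfT Zc_i\big|\le3\epsilon_i^2+\epsilon_i^3 .
\]
Let $\hat q_i$ be a unit vector with $q_i=|q_i|\hat q_i$. Combining these bounds with \eqref{eq:normalize}, \eqref{eq:abs}, \eqref{eq:moment} and Lemma~\ref{lem:scales}, we find
\[
h_r\le\Ex H(\hat q)\le2\,\Ex H(q)+2\,\Ex H(\hat q-q)\le CT\Big(\frac1{Jr}+r^{-5/4}\Big).
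\]
The theorem follows from Lemma~\ref{lem:stress}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Clouds of small resistance}

For a graph $F$ and a real function $f$ on its nodes put $\DD_F(f)=\sum_{uv\in E(F)}(f(u)-f(v))^2$. Consider a family of graphs, each with $N$ distinct {\em contact nodes} labeled by $[N]=\{1,\dots,N\}$.

\begin{definition}\label{def:res}
The family has {\em resistance at most $R$} if there is one positive semidefinite quadratic form $\QQ$ on $\R^N$ such that
\begin{itemize}
\item[(i)] $\QQ(f|_{[N]})\le\DD_F(f)$ for every member $F$ and every function $f$ on its nodes,
\item[(ii)] $(f(\beta)-f(\beta'))^2\le R\,\QQ(f)$ for all $f\in\R^N$ and $\beta,\beta'\in[N]$.
\end{itemize}
\end{definition}

Take $2N$ disjoint graphs $F_\alpha$ and $F'_\beta$ ($\alpha,\beta\in[N]$), called {\em clouds}. Denote the contact node of $F_\alpha$ with label $\beta$ by $a_{\alpha\beta}$, and the contact node of $F'_\beta$ with label $\alpha$ by $b_{\alpha\beta}$. For each pair $(\alpha,\beta)$ add a node $c_{\alpha\beta}$ and the triangle on $a_{\alpha\beta},b_{\alpha\beta},c_{\alpha\beta}$. The {\em cloud instance} on this graph has the energy
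\[
H(q)=\sum_{uv\text{ edge of a cloud}}|q_u-q_v|^2+\sum_{\alpha,\beta}\big|q_{c_{\alpha\beta}}-q_{a_{\alpha\beta}}-q_{b_{\alpha\beta}}\big|^2 .
\]
Its vectors lie in $\R^N$: we put $p=e_\alpha$ on $F_\alpha$, $p=e_\beta$ on $F'_\beta$, and $p=e_\alpha+e_\beta$ at $c_{\alpha\beta}$. Clearly $H(p)=0$, and $\Omega_{ij}=\pm1$ on every edge.

\begin{lemma}\label{lem:cloud}
Suppose that both families $(F_\alpha)$ and $(F'_\beta)$ have resistance at most $R$, where $R\ge1$. If $r\le N/2$, then $h_r\ge N/(100R)$.
\end{lemma}

\begin{proof}
Let $q$ attain $h=h_r$, and denote each vector by the name of its node. Consider the matrix $M_{\alpha\beta}=a_{\alpha\beta}^\sfT b_{\alpha\beta}$. Omitting indices, we have $|a|=|b|=1$ and $|c|^2=2+2I_{\alpha\beta}$. So
\[
2|M_{\alpha\beta}-I_{\alpha\beta}|=\big||a+b|^2-|c|^2\big|\le4|c-a-b| .
\]
It follows that $\|M-I\|\le2\sqrt h$, and hence $\|M-I\|_*\le2\sqrt{Nh}$.

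Next we show that $M$ is close to a matrix of rank at most $r$. Write the form of the first family as $\QQ(f)=|\Lambda f|^2$. By Definition~\ref{def:res}(ii) there are vectors $\theta_\beta$, with $|\theta_\beta|^2\le R$, such that $f(\beta)=f(1)+\theta_\beta^\sfT\Lambda f$ for all $f$. Apply this to each coordinate of $q$ on each cloud, and argue in the same way for the second family. By Definition~\ref{def:res}(i) we obtain matrices $A_\alpha,B_\beta$ and vectors $\theta'_\alpha$, with $|\theta'_\alpha|^2\le R$, such that
\[
a_{\alpha\beta}=a_{\alpha1}+A_\alpha\theta_\beta,\qquad b_{\alpha\beta}=b_{1\beta}+B_\beta\theta'_\alpha,\qquad\sum_\alpha\|A_\alpha\|^2\le h,\qquad\sum_\beta\|B_\beta\|^2\le h .
\]
Let $M^0_{\alpha\beta}=a_{\alpha1}^\sfT b_{1\beta}$, a matrix of rank at most $r$. Then
\[
M_{\alpha\beta}-M^0_{\alpha\beta}=\langle A_\alpha,\,b_{1\beta}\theta_\beta^\sfT\rangle+\langle a_{\alpha1}(\theta'_\alpha)^\sfT,\,B_\beta\rangle+\sum_{s,u,v}(A_\alpha)_{su}(\theta'_\alpha)_v\cdot(B_\beta)_{sv}(\theta_\beta)_u .
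\]
Each of the three terms is the inner product of a tensor depending only on $\alpha$ with a tensor depending only on $\beta$. Thus \eqref{eq:nuc} gives $\|M-M^0\|_*\le2\sqrt{NRh}+Rh$. Altogether,
\[
N/2\le\|I-M^0\|_*\le4\sqrt{NRh}+Rh,
\]
which fails if $Rh/N<1/100$.
\end{proof}

We will place cloud instances in a cube with about $N^2$ sites, so that $T=O(N^2)$. The lemma then gives a gap of order $1/(NR)$.

\subsection{Reducing degrees and removing crossings}

Consider an instance with $\Omega_{ij}=\pm1$ on every edge, and a set $S$ of at most four nodes inducing a forest. Choose signs $\epsilon_i$ ($i\in S$) with $\epsilon_i\epsilon_j=-\Omega_{ij}$ on the edges of this forest. Add a node $z$, and set
\[
p_z=\sum_{i\in S}\epsilon_ip_i,\qquad H'(q)=H(q)+\Big|q_z-\sum_{i\in S}\epsilon_iq_i\Big|^2 .
\]
This is again an instance with entries $\pm1$ on the edges. Its graph arises by joining $z$ to $S$ and replacing $G[S]$ by its complement. As $H'\ge H$, the value $h_r$ does not decrease. The value $T$ increases by at most $20\max_{i\in S}|p_i|^2$. We use three such {\em moves}:
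\begin{itemize}
\item a {\em subdivision}, where $G[S]$ is an edge;
\item a {\em fork} at $v$, where $G[S]$ is a path $i,v,j$, which lowers the degree of $v$ by one and raises those of $i$ and $j$ by one;
\item a {\em cross}, where $G[S]$ consists of two disjoint edges, which are replaced by a wheel with four spokes.
\end{itemize}
A {\em round} is a sequence of moves which uses only nodes present at its start, and which multiplies the number of nodes by a bounded factor. It multiplies $\max_i|p_i|$ by at most $4$. So if a cloud instance has bounded degree and $O(N^2)$ nodes, then $T=O(N^2)$ still holds after a bounded number of rounds.

\begin{lemma}\label{lem:subcubic}
A graph of bounded degree can be made subcubic in a bounded number of rounds. For a plane graph this can be done preserving planarity.
\end{lemma}

\begin{proof}
Let $\Delta>3$ be the maximum degree. Subdivide every edge twice. The neighbors of an old node now have degree two, are pairwise nonadjacent, and are adjacent to no other old node. Apply one fork at each node of degree $\Delta$; in the plane case use two consecutive edges. The maximum degree is now $\Delta-1$, and we repeat.
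\end{proof}

Call a family of graphs {\em local in $\Z^d$} if their nodes can be assigned to sites of $\Z^d$ so that each site receives a bounded number of nodes and adjacent nodes are at bounded distance. Such graphs have bounded degree.

\begin{lemma}\label{lem:route}
Let $d\ge3$. Graphs that are local in $\Z^d$ can be turned into subcubic subgraphs of $\Z^d$ in a bounded number of rounds.
\end{lemma}

\begin{proof}
The procedure of Lemma~\ref{lem:subcubic} preserves locality if each new node is put at the site of a neighbor. So assume that $G$ is subcubic. After merging sites in cubes of bounded size, adjacent nodes are at $\ell_\infty$-distance at most one. It suffices to find in $\Z^d$ a subdivision of $G$ whose paths have bounded length.

Give each edge the site of one of its ends. Color the nodes and edges by a map $\gamma$ to $[M]$, with $M$ bounded, so that distinct objects at distance at most $10$ have distinct colors. Put $K=2M+2$, and write sites as $(s,t)\in\Z^{d-1}\times\Z$.

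Represent a node $v$ at the site $(s,t)$ by the column $\{Ks+2\gamma(v)e_1\}\times[K(t-1),K(t+2)]$. The columns are disjoint, and their first $d-1$ coordinates are even.

For an edge $e$ at the site $(s,t)$, the columns of both its ends meet the hyperplane at height $Kt+\gamma(e)$. Since $d-1\ge2$, we can join them in this hyperplane by a path within distance $2K$ of $Ks$, each of whose inner points has an odd coordinate among the first $d-1$. This path meets no other column. Two paths at the same height have the same $t$ and the same color, so they are disjoint.

Each column is met by at most three paths, at distinct heights. Trimming the columns gives the required subdivision.
\end{proof}

\subsection{The dimensions two and four}

\begin{proposition}\label{prop:two}
For every $r$ there is a subcubic subgraph $G$ of $\Z^2$ with $\ka(r,G)\ge1+c/r^2$, where $c>0$ is an absolute constant.
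\end{proposition}

\begin{proof}
Define a cell as follows. Take a square with a terminal node at the midpoint of each side. Join the lower and upper terminals by a straight path through a node $a$ above the center. Join the left and right terminals by a straight path through a node $b$ to the right of the center. Add a node $c$ in the upper right quarter, and the triangle $abc$. This drawing has exactly one crossing.

Arrange $N\times N$ cells in a grid, with $N=2r$, identifying coincident terminals. This is the graph of a cloud instance whose clouds are the vertical and the horizontal paths. The form $\QQ(f)=\frac12\sum_\beta(f(\beta+1)-f(\beta))^2$ shows that the resistance is at most $2N$. So $h_r\ge1/200$ by Lemma~\ref{lem:cloud}.

In the cell, subdivide each of the two crossing edges on both sides of the crossing, and apply a cross to the four new nodes. The cell is now a plane graph. Make it subcubic by Lemma~\ref{lem:subcubic}; the terminals keep degree one. The result is one fixed plane subcubic graph. So it can be redrawn along the lines of a sufficiently fine grid in the square, meeting the boundary only in the four terminals. Subdivide accordingly, and do the same in every cell.

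We obtain an instance on a subcubic subgraph of $\Z^2$ with $h_r\ge1/200$ and $T=O(r^2)$. Now apply Lemma~\ref{lem:stress}.
\end{proof}

For the other dimensions we need a resistance estimate. Let $\Gamma=\{0,\dots,L-1\}$, and put $g_1(\omega)=\omega^{-1/2}$ and $g_2(\omega)=\log(2/\omega)$.

\begin{lemma}\label{lem:res}
Let $m\in\{1,2\}$, $k\ge0$ and $\omega_0,\dots,\omega_{k-1}\in[L^{-2},1]$. For a function $f$ on $\Gamma^m\times\{0,1\}^k$ let
\[
\QQ(f)=\sum_j\sum_{yy'}(f(y,j)-f(y',j))^2+\sum_{t=0}^{k-1}\omega_t\sum_{y}\sum_{j:\,j_t=0}(f(y,j)-f(y,j+e_t))^2,
\]
where $yy'$ runs over the edges of the grid $\Gamma^m$. Then Definition~\ref{def:res}(ii) holds with
\[
R=O\Big(2^{-k}g_m(L^{-2})+\sum_{t=0}^{k-1}2^{-t}g_m(\omega_t)\Big).
\]
\end{lemma}

\begin{proof}
Let $N=L^m2^k$. The products of the cosines $\cos(\pi u_a(y_a+\frac12)/L)$ and of the characters of $\{0,1\}^k$ give an orthonormal eigenbasis of $\QQ$. It is indexed by $u\in\Gamma^m$ and $S\subseteq\{0,\dots,k-1\}$, and its entries are $O(N^{-1/2})$. The eigenvalue $\lambda_{u,S}$ is at least $|u|^2/L^2+\sum_{t\in S}\omega_t$. By the Cauchy--Schwarz inequality we may take $R=O(N^{-1}\sum1/\lambda_{u,S})$, the sum omitting the constant eigenvector.

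Comparison with an integral shows that, for $\omega\in[L^{-2},1]$,
\[
L^{-m}\sum_{u\in\Gamma^m}\big(|u|^2/L^2+\omega\big)^{-1}=O(g_m(\omega)).
\]
Use this with $\omega=\omega_t$ for the $2^{k-t-1}$ sets $S$ with least element $t$. For $S=\emptyset$ use it with $\omega=L^{-2}$, noting that $2|u|^2\ge|u|^2+1$ when $u\ne0$.
\end{proof}

\begin{proposition}\label{prop:fourlower}
There is a constant $c>0$ such that $\ka(r,\Z^4)\ge1+c/(r\log r)$ for all $r\ge2$.
\end{proposition}

\begin{proof}
Let $L=\lceil\sqrt{2r}\,\rceil$ and $N=L^2$, and identify $[N]$ with $\Gamma^2$. Let every cloud be a copy of the grid $\Gamma^2$, all of whose nodes are contact nodes. Placing $a_{xy},b_{xy},c_{xy}$ at the site $(x,y)$ shows that the graph is local in $\Z^4$. Lemma~\ref{lem:res} with $k=0$ gives $R=O(\log N)$. By Lemmas~\ref{lem:cloud} and~\ref{lem:route} we get an instance on a subgraph of $\Z^4$ with $T=O(N^2)$ and $h_r$ of order at least $N/\log N$.
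\end{proof}

\subsection{The dimensions three and five}

In dimension $d=2m+1$ each cloud should occupy about $L^{d/2}$ sites of a cube of side $L$. We achieve this by dividing the binary digits of the last coordinate between the two families. A cloud then consists of parallel $m$-dimensional sheets at a Cantor-like set of heights. The sheets must be linked often enough to keep the resistance small, but rarely enough that the links fit in the cube.

\begin{proposition}\label{prop:odd}
There is a constant $c>0$ such that, for every $r$, there is a subcubic subgraph $G$ of $\Z^3$ with $\ka(r,G)\ge1+c\,r^{-4/3}$, and a subcubic subgraph $G$ of $\Z^5$ with $\ka(r,G)\ge1+c/r$.
\end{proposition}

\begin{proof}
Let $m\in\{1,2\}$, $d=2m+1$, $L=4^k$ and $N=L^m2^k=L^{d/2}$. Here $k$ is the least integer with $N\ge2r$, so $N=O(r)$. Identify $[N]$ with $\Gamma^m\times\{0,1\}^k$, and write $\alpha=(x,i)$ and $\beta=(y,j)$. Place the nodes $a_{\alpha\beta},b_{\alpha\beta},c_{\alpha\beta}$ at the site
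\[
(x,\,y,\,z(i,j))\in\Gamma^d,\qquad\text{where }\ z(i,j)=\sum_{t=0}^{k-1}(i_t+2j_t)4^t .
\]
For $0\le t<k$ put
\[
n_t=\big\lfloor\tfrac12\min\{t,\,k-t\}\big\rfloor,\qquad\sigma_t=2^{n_t+1}4^t,\qquad\omega_t=2^{-n_t}\sigma_t^{-2}.
\]
Then $\sigma_t$ divides $L$, and $L^{-2}\le\omega_t\le1$. Each value is taken by at most four of the $n_t$, so $\sum_t2^{-n_t}\le8$.

\smallskip\noindent{\em The clouds.}
Fix $\alpha=(x,i)$. For each $j$, the cloud $F_\alpha$ contains the grid $\Gamma^m$ on the nodes $a_{\alpha,(y,j)}$, called a {\em sheet}. Now let $j_t=0$, and let $\zeta\in\{0,\dots,4^t-1\}$ be the residue of $z(i,j)$ modulo $4^t$. Whenever
\begin{equation}\label{eq:link}
y_1\equiv2^{n_t}(2\zeta+1)\pmod{\sigma_t},
\end{equation}
join $a_{\alpha,(y,j)}$ to $a_{\alpha,(y,j+e_t)}$ by a path with one new node at each intermediate site of the vertical segment between them. This is a {\em link of type $t$}, and its length is $2\cdot4^t\le\sigma_t$. The clouds $F'_\beta$ are defined in the same way, with $(x,i)$ and $(y,j)$ exchanging roles. Their links have length $4^t$. The arguments below apply to both families.

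\smallskip\noindent{\em Locality.}
Fix a vertical line, given by $x$ and $y$. By \eqref{eq:link}, it can carry links of type $t$ from the first family only if $2^{n_t}$ is the exact power of two dividing $y_1$. This leaves at most four types. For each of them, $y_1$ determines $\zeta$. A link of given type on this line is determined by the height of its lower end, which is congruent to $\zeta$ modulo $4^t$. So each site lies on at most three links of that type. Hence the graph is local in $\Z^d$, and it has $O(L^d)=O(N^2)$ nodes.

\smallskip\noindent{\em Resistance.}
Fix $\alpha$ and $t$, and cut $\Gamma$ into intervals of $\sigma_t$ consecutive integers. Let $j_t=0$. We join the contact nodes $(y,j)$ and $(y,j+e_t)$ of $F_\alpha$ as follows: change $y_1$ within its interval until \eqref{eq:link} holds, cross the link, and return in the other sheet. These paths have length at most $3\sigma_t$, and each edge lies on at most $\sigma_t$ of them. By the Cauchy--Schwarz inequality,
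\[
\sum_y\sum_{j:\,j_t=0}(f(y,j)-f(y,j+e_t))^2\le3\sigma_t^2\,\DD_{F_\alpha}(f).
\]
So the form $\QQ$ of Lemma~\ref{lem:res} satisfies $\QQ\le(1+3\sum_t2^{-n_t})\DD_{F_\alpha}\le25\,\DD_{F_\alpha}$, and we use $\QQ/25$ in Definition~\ref{def:res}. For $m=1$, using $n_t\le(k-t)/2$, Lemma~\ref{lem:res} gives
\[
R=O\Big(2^k+\sum_t2^{t}\,2^{3(k-t)/4}\Big)=O(2^k)=O(N^{1/3}).
\]
For $m=2$, using $n_t\le t/2$, it gives
\[
R=O\Big(k2^{-k}+\sum_t(t+1)2^{-t}\Big)=O(1).
\]
By Lemmas~\ref{lem:cloud} and~\ref{lem:route} we obtain an instance on a subcubic subgraph of $\Z^d$ with $h_r/T$ of order at least $1/(NR)$. This is $N^{-4/3}$ for $d=3$ and $N^{-1}$ for $d=5$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The upper bounds are Corollary~\ref{cor:latticeupper} for $d=2,3$, Theorem~\ref{thm:four} for $d=4$, and Lemma~\ref{lem:chi} with $\chi=2$ for $d\ge5$. The lower bounds are Propositions~\ref{prop:two}, \ref{prop:fourlower} and~\ref{prop:odd}, together with the inclusion $\Z^5\subseteq\Z^d$ for $d\ge5$.
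\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Item (i) follows from $\gd(G)\le\tw(G)+1$.

In case (ii), Theorem~\ref{thm:graphs}(i) shows that every planar subcubic graph is a minor, hence a topological minor, of a member of $\CC$. So it belongs to $\CC$, and Proposition~\ref{prop:two} gives the lower bound. The upper bound is Corollary~\ref{cor:minorupper}.

In case (iii), $\CC$ contains all subcubic graphs for the same reason, and Proposition~\ref{prop:odd} gives the lower bound. The upper bound follows from Theorem~\ref{thm:graphs}(ii) and Lemma~\ref{lem:chi}.

For (iv), the objective in \eqref{eq:sdpr} is a sum over $r$ coordinates of a multilinear function evaluated at a point of $[-1,1]^V$. Hence $\sdp_r(G,w)\le r\,\sdp_1(G,w)$, and so $\ka(r,K_n)\ge\ka(1,K_n)/r$. By \cite{AMMN}, $\ka(1,K_n)$ has order $\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
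The upper bounds are in Corollaries~\ref{cor:latticeupper} and~\ref{cor:minorupper}. For $r=\gd_\delta(\CC)$, Lemma~\ref{lem:basic}(i) gives $\ka(r,\CC)-1\le\delta/(1-\delta)$. Since $\CC$ contains all planar graphs, Proposition~\ref{prop:two} yields $c/r^2\le\delta/(1-\delta)$. For $\Z^3$ use Proposition~\ref{prop:odd} in the same way.
\end{proof}

We close with three questions. First, we have determined orders of magnitude only. Does $r^2(\ka(r,\Z^2)-1)$ converge? Second, the proof of Theorem~\ref{thm:four} does not produce exact completions. Our bounds place $\gd_\delta(\Z^4)$ between constant multiples of $1/(\delta\log(1/\delta))$ and $1/\delta$, and we do not know its order. Third, is $\gd_\delta$ bounded, for each fixed $\delta$, on every class of bounded expansion? The question of \cite{ELV} whether $\egd(G)$ is at most the Colin de Verdi\`ere parameter $\nu(G)$ concerns the boundary of the elliptope, and is not settled by the methods of this paper.

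\end{document}
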